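\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{punto}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ox}{\otimes}
\newcommand{\bim}{\mathsf{bim}}
\newcommand{\lf}{\mathsf{lf}}
\newcommand{\bgd}{\mathsf{bgd}}
\newcommand{\wba}{\mathsf{wba}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\rad}{\mathfrak{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{On the category of bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

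\begin{abstract}
Bialgebroids and Hopf algebroids over an arbitrary base algebra $R$ are identified with the dualizable bimonoids and Hopf monoids of a duoidal category. If $R$ is semisimple, of any dimension and not necessarily separable, then the $R$--bialgebroids are precisely the bimonoids in a duoidal category of $R^e$--bimodules whose second product is Takeuchi's. We prove that the category of all $R^e$--bimodules can serve this purpose if and only if $R$ is finite dimensional and semisimple. The category of weak bialgebras of B\"ohm, G\'omez-Torrecillas and L\'opez-Centella is extended to a category of all bialgebroids. Linearization embeds into it the category of all small categories, with no restriction on the number of objects, and has a right adjoint. This adjunction restricts to groupoids and to Hopf algebroids which are projective over their base.
\end{abstract}
\maketitle

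\section*{Introduction.}

A bialgebroid over an algebra $R$ is a ring over $R^e=R\ox R^{op}$ and a coring over $R$. Since two different tensor products are involved, it is natural to try to regard it as a bimonoid in a duoidal category in the sense of Aguiar and Mahajan. This was done in \cite[Example 6.44]{AM} when $R$ is central in the bialgebroid.

B\"ohm, G\'omez-Torrecillas and L\'opez-Centella \cite{BGL} treated the case when $R$ is a separable Frobenius algebra, that is, the case of weak bialgebras. They made the category $\bim(R^e)$ of $R^e$--bimodules duoidal and identified its (Hopf) bimonoids with the weak (Hopf) bialgebras with base $R$. From this they derived a category $\wba$ of weak bialgebras, and an adjunction between $\wba$ and the small categories with finitely many objects. B\"ohm and Lack \cite{BL} later placed both the central and the separable Frobenius case in the framework of naturally Frobenius map-monoidales.

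General bialgebroids were left out. The obstacle, pointed out after \cite[Theorem 4.11]{BGL}, is that the expected second product is Takeuchi's product \cite{Tak}, which in general has neither an associator nor a unit (see \cite{HS} for a recent account). The purpose of this paper is to remove the separable Frobenius hypothesis from the description by bimonoids, and to remove both that hypothesis and the finiteness of the object set from the adjunction.

In Section \ref{sec:general} we embed $\bim(R^e)$, for \emph{any} algebra $R$, into a duoidal category $\D(R)$. Its image consists of the objects having a dual, on a fixed side, for the first product. The $R$--bialgebroids are precisely the bimonoids with this property (Theorem \ref{thm:general}). The ingredients are known. One is Szlach\'anyi's description of bialgebroids by monads \cite{Szl}. The other is the idea of pairing the composition of functors with Day's convolution \cite{Day}, for which see \cite{Str,GLF}.

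The category $\D(R)$ has further bimonoids, so we ask next when there is a duoidal category of bimodules whose bimonoids are the bialgebroids and nothing else. In Section \ref{sec:semisimple} we construct one for every semisimple ring $R$, for instance for every field extension and every division algebra (Theorem \ref{thm:semisimple}). Its objects obey a finiteness condition. Conditions of this type over fields and division rings, and the use of projectivity to obtain associativity, go back to Sweedler \cite{Swe} and Takeuchi \cite{Tak}. In Section \ref{sec:sharp} we determine the exact range of validity of the theorem of \cite{BGL} in its original form. The whole category $\bim(R^e)$ has an additive duoidal structure describing bialgebroids if and only if $R$ is finite dimensional and semisimple (Theorem \ref{thm:sharp}). Here the second product is not assumed to be Takeuchi's: we prove that it has to be.

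The morphisms of $\wba$ are defined in terms of the Frobenius structures of the base algebras. In Section \ref{sec:bgd} we show that they amount to strong monoidal functors between module categories which lift an extension of scalars. This makes sense over any base and leads to a category $\bgd$ of all bialgebroids. Its morphisms are modelled on the base-changing morphisms of Lie algebroids \cite{HM}. Other notions of morphism are found in \cite{Szl} and, over base coalgebras, in \cite{Chi}.

In Section \ref{sec:adjoint} we prove that linearization embeds the category of all small categories into $\bgd$ as a full coreflective subcategory (Theorem \ref{thm:adjoint}). The right adjoint is built from characters of the base and from group-like elements over them. It extends the right adjoint in \cite[Theorem 7.1]{BGL}, and it is close in spirit to Mr\v{c}un's spectral groupoid of a Hopf algebroid over an algebra of smooth functions \cite{Mrc}.

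Section \ref{sec:Hopf} identifies the Hopf algebroids over any $R$ with the dualizable Hopf monoids in $\D(R)$. It also shows that the right adjoint takes a Hopf algebroid to a groupoid. For this last statement we assume projectivity over the base, which holds automatically for weak Hopf algebras and for groupoid algebras.

\tableofcontents

\section{Preliminaries.}

We work over a field $k$, and $\ox$ means $\ox_k$. Functors between linear categories are linear. Monoidal functors are lax and comonoidal functors are colax. In order to include categories with infinitely many objects, an \emph{algebra} is only required to have local units: every finite subset lies in $eRe$ for some idempotent $e$. We say \emph{unital} when a unit is assumed. All right modules satisfy $M=MR$, so that $M\ox_RR\cong M$, and similarly on the left.

\subsection{Duoidal categories}
We follow \cite[Chapter 6]{AM}. A \emph{duoidal category} has two monoidal structures $(\circ,I)$ and $(\bullet,J)$. The first makes the monoidal category defined by the second into a pseudomonoid in the 2-category of monoidal categories and comonoidal functors. In particular there is an interchange law
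$$
(A\bullet B)\circ(C\bullet D)\to (A\circ C)\bullet(B\circ D).
$$
The $\bullet$--comonoids form a monoidal category under $\circ$, and its monoids are the \emph{bimonoids}.

A comonoidal monad $(L,\mu,\eta,L_2,L_0)$ on a monoidal category is a \emph{right Hopf monad} \cite{BLV} if all fusion morphisms
\begin{equation}\label{eq:fusion}
(\mu_U\ox LU')L_2:L(LU\ox U')\to LU\ox LU'
\end{equation}
are invertible. For a bimonoid $H$, the monad $(-)\circ H$ is comonoidal with respect to $\bullet$. We call $H$ a \emph{Hopf monoid} if this is a right Hopf monad. This is the condition studied in \cite{BCZ}. In \cite{BGL} the comonad $(-)\bullet H$ is used instead.

\subsection{Multicategories}\label{sec:multi}
An arrow $u:(F_1,\dots,F_n)\to G$ of a multicategory is \emph{universal} if substitution of $u$ gives a bijection from the arrows $(\Gamma,G,\Gamma')\to K$ to the arrows $(\Gamma,F_1,\dots,F_n,\Gamma')\to K$, for all lists $\Gamma,\Gamma'$ and all objects $K$. The multicategory is \emph{representable} if every list of length $0$ or $2$ is the source of a universal arrow. In this case it underlies a monoidal category, whose unit and product are the targets of these arrows. Morphisms between representable multicategories are the same as monoidal functors. See \cite{Her} and \cite[Sections 2.1 and 3.3]{Lei}.

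\subsection{Bimodules and the Takeuchi product}
The category $\bim(R)$ of $R$--bimodules is locally presentable, and it is monoidal under $\ox_R$. We identify it with the category of right $R^e$--modules. By the Eilenberg--Watts theorem, $M\mapsto(-)\ox_{R^e}M$ is an equivalence from $\bim(R^e)$ to the category of cocontinuous endofunctors of $\bim(R)$.

Let $R$ be unital, and put $s(r)=r\ox1$ and $t(r)=1\ox r$. The $R$--bimodule structure of a right $R^e$--module is
$$
r\cdot m\cdot r'=m\,t(r)s(r').
$$
\emph{Whenever an $R^e$--bimodule is regarded as a left or right $R$--module, these actions are meant.} For $R^e$--bimodules $M_1,\dots,M_n$, the product $M_1\ox_R\dots\ox_RM_n$ is an $R^e$--bimodule, with $t(R)$ acting on both sides of the first factor and $s(R)$ on both sides of the last. The \emph{Takeuchi product} $M_1\times\dots\times M_n$ is the sub-bimodule on which left multiplication by $s(r)$ in the $i$th factor agrees with left multiplication by $t(r)$ in the next factor, for all $r\in R$ and $i<n$.

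For $R$--bimodules $U$ and $V$, we regard $\Hom_k(U,V)$ as an $R^e$--bimodule by
\begin{equation}\label{eq:Hom}
(r\cdot f\cdot r')(x)=rf(x)r',\quad (s(r)f)(x)=f(xr),\quad (t(r)f)(x)=f(rx).
\end{equation}
The Takeuchi product of the empty list is defined to be $\End_k(R)$.

\subsection{Bialgebroids}
A (right) \emph{bialgebroid} over a unital algebra $R$ is an $R^e$--ring $H$ with an $R$--coring structure $\Delta(h)=h_1\ox_Rh_2$, $\sqcap:H\to R$. It is required that $\Delta$ be a morphism of $R^e$--rings $H\to H\times H$, and that $r\triangleleft h=\sqcap(s(r)h)$ be a right $H$--action on $R$. See \cite{Tak,Boh}.

By \cite{Sch98,Szl}, the bialgebroid structures on an $R^e$--ring $H$ correspond bijectively, and compatibly with morphisms, to the comonoidal structures on the monad $L=(-)\ox_{R^e}H$ on $\bim(R)$. The correspondence is given by
$$
L_2(x\ox y\ox h)=(x\ox h_1)\ox(y\ox h_2),\qquad L_0(r\ox h)=r\triangleleft h.
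$$
If $R$ only has local units, we take this as the definition: a bialgebroid is an $R^e$--bimodule $H$ with a comonoidal monad structure on $L=(-)\ox_{R^e}H$.

The Eilenberg--Moore algebras of $L$ are called \emph{$H$--modules}. To give the comonoidal structure is the same as to lift the monoidal structure of $\bim(R)$ to them \cite{Moe,Szl}. Their colimits are computed in $\bim(R)$, and $H=L(R^e)$ is a generator.

We call $H$ a \emph{Hopf algebroid} if $L$ is a right Hopf monad. By cocontinuity it suffices to test \eqref{eq:fusion} at $U=U'=R^e$. For unital $R$ this gives the Galois map $h'\ox h\mapsto h'h_1\ox_Rh_2$, so the notion is the right-handed form of Schauenburg's $\times_R$--Hopf algebra \cite{Sch00}.

\subsection{Weak bialgebras}\label{sec:weak}
For a weak bialgebra $(H,\Delta,\epsilon)$ we use the maps
\begin{align*}
\sqcap^R(h)&=1_1\epsilon(h1_2),& \overline\sqcap^R(h)&=1_1\epsilon(1_2h),\\
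\sqcap^L(h)&=\epsilon(1_1h)1_2,& \overline\sqcap^L(h)&=\epsilon(h1_1)1_2,
\end{align*}
and the identities collected in \cite[Section 1]{BGL}. The algebra $R=\sqcap^R(H)$ is separable Frobenius, with functional $\psi=\epsilon|_R$, separability element $e_i\ox f_i=1_1\ox\sqcap^R(1_2)$ (summation understood) and Nakayama automorphism $\theta=\sqcap^R\sqcap^L|_R$.

The algebra $H$ is an $R$--bialgebroid, with $s$ the inclusion, $t=\overline\sqcap^L|_R$, $\sqcap=\sqcap^R$, and with $\Delta$ projected to $H\ox_RH$. Every bialgebroid over a separable Frobenius algebra arises in this way, and the Hopf algebroids correspond to the weak Hopf algebras \cite{Sch03}. The projection $H\ox H\to H\ox_RH$ is injective on $(H\ox H)\Delta(1)$, and
\begin{equation}\label{eq:weak}
\begin{gathered}
\Delta(1)=e_i\ox t(f_i),\qquad \sqcap^R\sqcap^L=\theta\,\overline\sqcap^R,\\
\psi(\sqcap^R(h)r)=\epsilon(hr),\qquad \psi(r\,\overline\sqcap^R(h))=\epsilon(t(r)h).
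\end{gathered}
\end{equation}

By \cite[Theorem 4.12]{BGL}, a morphism $Q:H\to H'$ in $\wba$ is a coalgebra map which commutes with $\sqcap^R$, $\overline\sqcap^R$ and $\sqcap^R\sqcap^L$, and satisfies
\begin{equation}\label{eq:wmult}
Q(hh')=Q(he_i)Q(f_ih').
\end{equation}
We need some facts from the proofs of that theorem and of \cite[Proposition 4.8]{BGL}. The coalgebra maps $q:R\to R'$ with $q\theta=\theta'q$ correspond bijectively to the algebra maps $\varphi:R'\to R$ with $\varphi\theta'=\theta\varphi$, by
\begin{equation}\label{eq:transpose}
\psi'(r'q(r))=\psi(\varphi(r')r),\qquad \psi'(q(r)r')=\psi(r\varphi(r')).
\end{equation}
For such a pair, $q$ is an $R'$--bimodule map and
\begin{equation}\label{eq:q}
\varphi q(e_i)f_i=1=e_i\,\varphi q(f_i),\qquad
e_i\varphi(e'_l)\ox\varphi(f'_l)f_i=e_i\ox f_i.
\end{equation}
Any morphism $Q$ of $\wba$ restricts to such a map $q$, and $Q$ is $R'^e$--bilinear for the actions induced by $\varphi$.

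\section{Bialgebroids as bimonoids.}\label{sec:general}

In this section $R$ is an arbitrary algebra.

\begin{punto}\textbf{The multicategory of endofunctors.}
Let $\E(R)$ be the category of accessible endofunctors of $\bim(R)$. These are the functors preserving $\kappa$--filtered colimits for some regular cardinal $\kappa$. This category is closed under composition and under small pointwise colimits, and it contains every endofunctor having an adjoint on either side \cite{AR}. Define an arrow $(F_1,\dots,F_n)\to G$ to be a natural transformation
$$
F_1X_1\ox_R\dots\ox_RF_nX_n\to G(X_1\ox_R\dots\ox_RX_n).
$$
For $n=0$ this means a bimodule map $R\to GR$. With the evident substitution, $\E(R)$ is a multicategory.
\end{punto}

\begin{lemma}\label{lem:duoidal}
Let $\E$ be a full sub-multicategory of $\E(R)$ which contains the identity functor, is closed under composition of functors, and is representable. Then $\E^{op}$ is duoidal, with $\circ$ the composition of functors and $\bullet$ the representing product. Its category of bimonoids is the opposite of the category of those monoidal comonads on $\bim(R)$ whose functor lies in $\E$.
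\end{lemma}

\begin{proof}
To arrows $u:(F_1,\dots,F_n)\to F$ and $v:(G_1,\dots,G_n)\to G$ assign the arrow $(F_1G_1,\dots,F_nG_n)\to FG$ given by
$$
\textstyle\bigotimes_iF_iG_iX_i\xrightarrow{\ u\ }F(\bigotimes_iG_iX_i)\xrightarrow{\ Fv\ }FG(\bigotimes_iX_i),
$$
where the tensor products are over $R$. This assignment preserves identities, and it preserves substitution by the naturality of $u$. It is strictly associative, and the identity transformations $(\mathrm{id},\dots,\mathrm{id})\to\mathrm{id}$ form a unit for it. Thus $\E$ is a monoid in the cartesian category of multicategories.

By Section \ref{sec:multi}, the monoidal category representing $\E$ is then a monoid in the category of monoidal categories and monoidal functors. On opposite categories these functors become comonoidal, so $\E^{op}$ is duoidal.

A monoid in the multicategory $\E$ is by definition a monoidal functor, and morphisms of monoids are monoidal transformations. The displayed formula is the usual monoidal structure of a composite. The bimonoids of $\E^{op}$ are therefore the comonoids, under composition, among monoidal functors in $\E$. These are the monoidal comonads.
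\end{proof}

\begin{lemma}\label{lem:Day}
The multicategory $\E(R)$ is representable.
\end{lemma}

\begin{proof}
Given $F$ and $G$, choose $\kappa$ such that both preserve $\kappa$--filtered colimits. Let $U,V$ range over a skeleton of the category of $\kappa$--presentable bimodules. The canonical map from the linear coend
\begin{equation}\label{eq:coend}
\int^U\Hom(U,X)\ox FU\to FX
\end{equation}
is invertible for $\kappa$--presentable $X$ by the Yoneda lemma. Both sides preserve $\kappa$--filtered colimits, so it is invertible for all $X$. The same holds for $G$. Put
$$
(F*G)Z=\int^{U,V}\Hom(U\ox_RV,Z)\ox(FU\ox_RGV),\qquad JZ=\Hom(R,Z)\ox R.
$$
These functors are accessible. By \eqref{eq:coend}, the tensor product of maps induces an arrow $(F,G)\to F*G$. The identity of $R$ induces an arrow $()\to J$.

Let $P,P'$ be bimodules and let $K'$ be an endofunctor. By the Yoneda lemma and the cocontinuity of $\ox_R$, the natural transformations
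$$
P\ox_R(F*G)Z\ox_RP'\to K'Z
$$
and the natural transformations
$$
P\ox_RFX\ox_RGY\ox_RP'\to K'(X\ox_RY)
$$
both correspond to the elements of
$$
\int_{U,V}\Hom\big(P\ox_RFU\ox_RGV\ox_RP',K'(U\ox_RV)\big).
$$
The resulting bijection is given by substitution, and it is natural in $P$, $P'$ and $K'$. Now take for $P,P'$ the tensor products of the values of the functors in two lists $\Gamma,\Gamma'$. Take $K'=K(W\ox_R-\ox_RW')$, where $W,W'$ are the tensor products of their arguments. This shows that $(F,G)\to F*G$ is universal.

Likewise, natural maps $P\ox_RJZ\ox_RP'\to K'Z$ correspond to maps $P\ox_RP'\to K'R$. Hence $()\to J$ is universal.
\end{proof}

We denote the duoidal category $\E(R)^{op}$ by $\D(R)$. A dual with respect to $\circ$ is an adjoint functor. We fix the side by calling an object \emph{dualizable} if it has a left adjoint in $\E(R)$. For an $R^e$--bimodule $M$, let $M^\sharp$ be the right adjoint of $(-)\ox_{R^e}M$.

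\begin{theorem}\label{thm:general}
For any algebra $R$, the functor $M\mapsto M^\sharp$ is a monoidal equivalence from $(\bim(R^e),\ox_{R^e})$ to the full subcategory of dualizable objects in $(\D(R),\circ)$. Bialgebroid structures on $H$ correspond bijectively to bimonoid structures on $H^\sharp$. Thus the category of $R$--bialgebroids is equivalent to the category of dualizable bimonoids in the duoidal category $\D(R)$.
\end{theorem}

\begin{proof}
Passing to right adjoints reverses both the direction of natural transformations and the order of composition. So the first claim is the Eilenberg--Watts theorem. Taking mates turns comonoidal monad structures on $(-)\ox_{R^e}H$ bijectively into monoidal comonad structures on $H^\sharp$, and it does the same for morphisms, with their direction reversed. The other claims now follow from Lemmas \ref{lem:duoidal} and \ref{lem:Day}.
\end{proof}

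\section{Semisimple base algebras.}\label{sec:semisimple}

In this section and the next, $R$ is unital. We first relate the above construction to the Takeuchi product.

\begin{lemma}\label{lem:Takeuchi}
Arrows $(M_1^\sharp,\dots,M_n^\sharp)\to P^\sharp$ correspond bijectively to $R^e$--bimodule maps $P\to M_1\times\dots\times M_n$. A substitution whose result has non-empty source corresponds to composition of maps into tensor products over $R$, where an element $f\in\End_k(R)$ is inserted as $f(1)$.
\end{lemma}

\begin{proof}
Taking mates, which respects substitution, identifies the arrows with natural transformations
$$
(X_1\ox_R\dots\ox_RX_n)\ox_{R^e}P\to(X_1\ox_{R^e}M_1)\ox_R\dots\ox_R(X_n\ox_{R^e}M_n).
$$
For $n=0$ these are the bimodule maps $R\ox_{R^e}P\to R$, equivalently, the $R^e$--bimodule maps $P\to\End_k(R)$.

Let $n>0$. Evaluating at the generators of $X_i=R^e$ gives a map $p\mapsto p_1\ox\dots\ox p_n$ from $P$ to $M_1\ox_R\dots\ox_RM_n$. By naturality, the transformation must be
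$$
x_1\ox\dots\ox x_n\ox p\mapsto(x_1\ox p_1)\ox\dots\ox(x_n\ox p_n).
$$
This formula is balanced between consecutive $x_i$ precisely when the map lands in the Takeuchi product. It is balanced over $R^e$ and is an $R$--bimodule map precisely when the map is $R^e$--bilinear. The rule for substitution is read off from the formula.
\end{proof}

\begin{definition}
An element $m$ of an $R^e$--bimodule $M$ is \emph{finite} if $s(R)m$ lies in a finitely generated right $R$--submodule of $M$, and $t(R)m$ lies in a finitely generated left $R$--submodule. We call $M$ \emph{locally finite} if all its elements are finite. The locally finite bimodules form a full subcategory $\lf(R^e)$ of $\bim(R^e)$.
\end{definition}

The four actions on $M$ commute, so the finite elements form a sub-bimodule. Bimodule maps preserve finite elements. If $R$ is finite dimensional, then $\lf(R^e)=\bim(R^e)$. For any $R$, every bialgebroid is locally finite, because the counit axioms and the bilinearity of $\Delta$ give
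\begin{equation}\label{eq:lf}
s(r)h=h_1\cdot\sqcap(s(r)h_2),\qquad t(r)h=\sqcap(t(r)h_1)\cdot h_2.
\end{equation}

\begin{theorem}\label{thm:semisimple}
Let $R$ be a $k$--algebra, of any dimension, which is a semisimple ring. Then $\lf(R^e)$ is a duoidal category. The first product is $\ox_{R^e}$, with unit $R^e$. The second is the Takeuchi product, and its unit $J$ consists of the finite elements of $\End_k(R)$. The category of bimonoids in $\lf(R^e)$ is isomorphic to the category of all $R$--bialgebroids.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:duoidal} to the functors isomorphic to some $M^\sharp$ with $M$ locally finite.

\emph{Closure.} The bimodule $R^e$ is generated by the finite element $1$, so it is locally finite. If $s(R)m\subseteq\sum_im_is(R)$ and $s(R)n\subseteq\sum_jn_js(R)$, then
$$
s(R)(m\ox_{R^e}n)\subseteq\sum_{i,j}(m_i\ox_{R^e}n_j)s(R).
$$
The same argument applies to $t$, so $\lf(R^e)$ is closed under $\ox_{R^e}$. It is closed under $\ox_R$, since $s$ acts on one factor only and $t$ on the other. As $R$ is noetherian on both sides, it is closed under sub-bimodules, hence under $\times$.

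\emph{The binary universal arrow.} By Lemma \ref{lem:Takeuchi}, we must show that the canonical map
\begin{equation}\label{eq:assoc}
\cdots\times(M\times N)\times\cdots\ \longrightarrow\ \cdots\times M\times N\times\cdots
\end{equation}
is bijective, with any lists in place of the dots. The subspace $M\times N$ is the intersection of the kernels of the $R$--bimodule endomorphisms
$$
\partial_r(m\ox n)=s(r)m\ox n-m\ox t(r)n,\qquad r\in R,
$$
of $M\ox_RN$. Tensoring with a free module preserves the joint kernel of any family of maps. So does tensoring with a direct summand of a free module, that is, with any $R$--module. Thus for any right module $W$ and left module $W'$,
$$
W\ox_R(M\times N)\ox_RW'=\bigcap_r\ker(W\ox_R\partial_r\ox_RW').
$$
Take for $W,W'$ the tensor products of the two lists. The remaining defining equations on the two sides of \eqref{eq:assoc} are the same, so \eqref{eq:assoc} is bijective.

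\emph{The nullary universal arrow.} Every bimodule map from a locally finite bimodule to $\End_k(R)$ lands in $J$. This settles the case when both lists $\Gamma,\Gamma'$ are empty. By \eqref{eq:assoc}, the other cases reduce to the bijectivity of
$$
J\times N\to N,\quad f\ox n\mapsto f(1)\cdot n,\qquad
N\times J\to N,\quad n\ox f\mapsto n\cdot f(1)
$$
for locally finite $N$. Replacing $R$ by $R^{op}$ interchanges these two claims, so we prove the first.

The left $R$--module $N$ is projective. Hence the map $J\ox_RN\to\Hom_k(R,N)$ sending $f\ox n$ to $x\mapsto f(x)\cdot n$ is injective. An element belongs to $J\times N$ if and only if its image $F$ satisfies $F(xr)=t(r)F(x)$ for all $x,r$; equivalently, $F(x)=t(x)F(1)$ for all $x$. This proves that $J\times N\to N$ is injective.

Choose a dual basis $(n_i,\lambda_i)$ of the left $R$--module $N$. For $n\in N$ and a left $R$--linear map $\lambda:N\to R$, put $f_{\lambda,n}(x)=\lambda(t(x)n)$. There are finitely many $n'_j$ with $t(R)n\subseteq\sum_jR\cdot n'_j$. So only finitely many $f_{\lambda_i,n}$ are non-zero, and $t(x)n=\sum_if_{\lambda_i,n}(x)\cdot n_i$. By \eqref{eq:Hom},
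$$
s(r)f_{\lambda,n}=\sum_if_{\lambda_i,n}\cdot\lambda(t(r)n_i),\qquad
t(r)f_{\lambda,n}=f_{\lambda,t(r)n}\in\sum_jR\cdot f_{\lambda,n'_j}.
$$
Therefore every $f_{\lambda,n}$ lies in $J$, and $\sum_if_{\lambda_i,n}\ox n_i$ is an element of $J\times N$ which is mapped to $n$.

By Lemma \ref{lem:duoidal}, $\lf(R^e)$ is duoidal. As in Theorem \ref{thm:general}, its bimonoids are the locally finite bialgebroids. By \eqref{eq:lf} these are all the bialgebroids.
\end{proof}

\begin{remark}
If $R$ is separable Frobenius, then $\lf(R^e)=\bim(R^e)$ and the two products are those of \cite{BGL}, by \cite[Remark 4.4]{BGL}. In view of Section \ref{sec:weak}, Theorem \ref{thm:semisimple} then gives the description of weak bialgebras in \cite[Theorem 4.11]{BGL}.

For a finite inseparable field extension $R$ of $k$, we still have $\lf(R^e)=\bim(R^e)$. However, the second product is no longer a twisted tensor product. Indeed,
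$$
N\times R^e\cong\{n\in N: s(r)n=ns(r)\text{ for all }r\}\ox R,
$$
which is not right exact in $N$ because $R$ is not a projective $R$--bimodule.
\end{remark}

\section{On duoidal structures on the category of all bimodules.}\label{sec:sharp}

Our next aim is to decide for which $R$ the whole of $\bim(R^e)$ can be used, allowing second products other than Takeuchi's.

\begin{definition}\label{def:describes}
Consider a duoidal structure on $\bim(R^e)$ whose first monoidal structure is $(\ox_{R^e},R^e)$, and whose second product $\bullet$ is additive in each variable. We say that it \emph{describes bialgebroids} if there are additive maps $\iota_{M,N}:M\bullet N\to M\ox_RN$, natural in $M$ and $N$, and a map $\iota_0:J\to R$ with the following property. For each $R^e$--ring $H$, composition with $\iota_{H,H}$ and $\iota_0$ is a bijection from the bimonoid structures on $H$ to the bialgebroid structures on $H$.
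\end{definition}

The following lemma supplies enough bimonoids to recover $\bullet$ from them.

\begin{lemma}\label{lem:square}
Consider an additive duoidal category in which both products are additive in each variable. For any morphism $\delta:P\to M\bullet N$, the object
$$
H=I\oplus J\oplus M\oplus N\oplus P
$$
is a bimonoid with a comultiplication of the form $\Delta_0+\delta$. The monoid structure, the counit and $\Delta_0$ do not depend on $\delta$, and the component $P\to M\bullet N$ of $\Delta_0$ is zero.
\end{lemma}

\begin{proof}
Put $C=J\oplus M\oplus N\oplus P$, with the projection to $J$ as counit. Define the comultiplication on $J$ by $J\cong J\bullet J$. On each summand $V\in\{M,N,P\}$ define it as the sum of the unit constraints $V\to J\bullet V$ and $V\to V\bullet J$, and add $\delta$ on $P$. Counitality is clear. In the coassociativity axiom, the terms without $\delta$ agree by coherence. The terms with $\delta$ take values in $J\bullet M\bullet N$, $M\bullet J\bullet N$ and $M\bullet N\bullet J$. Each occurs once on either side, as $\delta$ followed by a unit constraint. So $C$ is a comonoid.

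The comonoid $J$ is terminal, and its inclusion into $C$ is a comonoid morphism. Hence $C\circ C\to J\to C$ is an associative multiplication in the category of comonoids. Direct sums are coproducts in that category and $\circ$ distributes over them. Adjoining a unit therefore makes $I\oplus C$ a monoid in the category of comonoids.
\end{proof}

\begin{lemma}\label{lem:nonassoc}
If $R$ is finite dimensional and not semisimple, then there are finite dimensional $R^e$--bimodules $M,N,P$ such that
$$
\dim M\times(N\times P)=2\dim\,(M\times N)\times P\neq0.
$$
\end{lemma}

\begin{proof}
Let $\rad\ne0$ be the radical of $R$. Put $M=\Hom_k(R,R/\rad)$ and $P=\Hom_k(R/\rad,R)$, with the actions \eqref{eq:Hom}. For any $N$ we have $M\ox_RN\cong\Hom_k(R,N/\rad\cdot N)$ and $N\ox_RP\cong\Hom_k(R/\rad,N)$. The Takeuchi conditions become $F(xr)=t(r)F(x)$ and $F(rx)=s(r)F(x)$, respectively. So evaluation at $1$ gives
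$$
M\times N\cong N/\rad\cdot N,\qquad N\times P\cong\{n\in N:s(\rad)n=0\}.
$$
The first isomorphism respects both actions of $s(R)$, and the second respects both actions of $t(R)$.

Some indecomposable projective left $R$--module has a non-zero radical. Dividing it by a maximal submodule of this radical gives a module $Y$ of length two whose socle is $S=\rad Y$. Put $T=Y/S$ and
$$
N_0=(Y\ox Y)/(S\ox S),\qquad N=N_0\ox R\ox R.
$$
Let $n\mapsto r\cdot n$ act on the first copy of $Y$, and $n\mapsto s(r)n$ on the second. Let $n\mapsto n\cdot r$ and $n\mapsto t(r)n$ be right multiplication on the two copies of $R$, respectively. This makes $N$ an $R^e$--bimodule.

We have $N_0/\rad\cdot N_0=T\ox Y$, and the part of it killed by $s(\rad)$ is $T\ox S$. It follows that the part of $N_0$ killed by $s(\rad)$ lies in
$$
(S\ox Y+Y\ox S)/(S\ox S)\cong(S\ox T)\oplus(T\ox S).
$$
Both actions of $\rad$ vanish on this subspace. Consequently
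\begin{align*}
(M\times N)\times P&\cong T\ox S\ox R\ox R,\\
M\times(N\times P)&\cong\big((S\ox T)\oplus(T\ox S)\big)\ox R\ox R.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:sharp}
For a unital algebra $R$, the following assertions are equivalent.
\begin{itemize}
\item[(a)] There is a duoidal structure on $\bim(R^e)$ which describes bialgebroids.
\item[(b)] $R$ is finite dimensional and semisimple.
\end{itemize}
For every structure as in (a), $\iota$ is an isomorphism from $\bullet$ onto the Takeuchi product.
\end{theorem}

\begin{proof}
The implication (b)$\Rightarrow$(a) follows from Theorem \ref{thm:semisimple}, with $\iota$ the inclusion and $\iota_0$ the evaluation at $1$.

Assume (a). By Lemma \ref{lem:square}, every $R^e$--bimodule is a direct summand of a bialgebroid, so it is locally finite by \eqref{eq:lf}. Apply this to the generator of the free bimodule $R^e\ox R^e$. We get $s(R)\ox1\subseteq W\ox R^e$ for a finite dimensional subspace $W$ of $R^e$. Hence $R$ is finite dimensional.

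Fix $M$ and $N$. We use Lemma \ref{lem:square} three times. First take $P=M\bullet N$ and $\delta=\mathrm{id}$. The comultiplication of the resulting bialgebroid is an $R^e$--bimodule map $H\to H\times H$. By the naturality of $\iota$, its component $P\to M\ox_RN$ is $\iota_{M,N}$. So $\iota_{M,N}$ is a bimodule map with values in $M\times N$.

Next take $P=\ker\iota_{M,N}$. The inclusion and the zero map $P\to M\bullet N$ define two bimonoid structures on the same $R^e$--ring, and these yield the same bialgebroid. They must coincide, so $P=0$.

Finally take $P=M\times N$ and work in $\D(R)$. By Lemma \ref{lem:Takeuchi}, the identity of $P$ defines a morphism $P^\sharp\to M^\sharp\bullet N^\sharp$ there. Since $R$ is finite dimensional, the second unit $\Hom(R,-)\ox R$ of $\D(R)$ preserves limits. Being accessible, it has a left adjoint. So the bimonoid in $\D(R)$ given by Lemma \ref{lem:square} is dualizable. By Theorem \ref{thm:general}, we obtain a bialgebroid $H$ having $M,N,P$ as direct summands, such that the component $P\to M\ox_RN$ of its comultiplication is the inclusion. By (a), this comultiplication factors through $\iota_{H,H}$. By naturality, the inclusion of $M\times N$ factors through $\iota_{M,N}$.

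We have shown that $\iota$ is a natural isomorphism of bimodules $M\bullet N\cong M\times N$. The associator of $\bullet$ and Lemma \ref{lem:nonassoc} now force $R$ to be semisimple.
\end{proof}

\section{The category $\bgd$.}\label{sec:bgd}

We return to arbitrary base algebras. A \emph{base map} $\varphi$ from $R'$ to $R$ is a left $R'$--module structure on $R$ which commutes with right multiplication. For unital algebras this is the same as a unital algebra map $R'\to R$. Through $\varphi$, every left $R$--module $W\cong R\ox_RW$ becomes a left $R'$--module. In particular, base maps can be composed.

\begin{definition}\label{def:morphism}
Let $H$ and $H'$ be bialgebroids over $R$ and $R'$. A \emph{morphism} $H\to H'$ consists of a base map $\varphi$ from $R'$ to $R$ and, for every $H'$--module $M$, an $H$--module structure on $FM=M\ox_{R'}R$, natural in $M$. We require the following.
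\begin{itemize}
\item[(i)] The right $R$--action on $FM$ is multiplication in the last factor. The left $R$--action induces, through $\varphi$, the left $R'$--action of the factor $M$.
\item[(ii)] The canonical bijections $j_0:FR'\to R$ and
$$
j:FM\ox_RFN\to M\ox_{R'}FN=F(M\ox_{R'}N),\qquad(m\ox r)\ox w\mapsto m\ox r\cdot w
$$
are $H$--module maps.
\end{itemize}
\end{definition}

The map $j$ is well defined and bijective by (i). Given a second morphism $(\varphi',F'):H'\to H''$, we transport the module structure of $FF'M$ along $M\ox_{R''}R'\ox_{R'}R\cong M\ox_{R''}R$. Condition (i) holds for the result because it holds for $F$ and for $F'$. The bijections in (ii) are the composites $F(j')j$ and $j_0F(j'_0)$, so they are $H$--linear. This defines the category $\bgd$ of bialgebroids.

\begin{punto}\label{par:elements}\textbf{Morphisms in terms of elements.}
Let $R$ and $R'$ be unital. For a morphism $(\varphi,F)$, define a right $R$--linear map
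$$
P:H\to H'\ox_{R'}R,\qquad P(h)=(1\ox1)h=:h^{[1]}\ox h^{[2]}.
$$
Naturality with respect to the module maps $H'\to M$ shows that the action on $FM$ is
\begin{equation}\label{eq:action}
(m\ox r)h=mP(s(r)h).
\end{equation}
The module axioms and (i) give
\begin{gather}
P(1)=1\ox1,\qquad P(\varphi^e(a)h)=aP(h)\quad\text{for }a\in R'^e,\label{eq:P1}\\
P(hh')=h^{[1]}P(s(h^{[2]})h'),\label{eq:P2}
\end{gather}
where $\varphi^e=\varphi\ox\varphi$.

Conversely, let $P$ be a right $R$--linear map with these properties. By \eqref{eq:P1}, formula \eqref{eq:action} is well defined and unital, and it satisfies (i). By \eqref{eq:P2} it is associative.

It suffices to test the $H$--linearity of $j_0$ and $j^{-1}$ on the generators $1\ox1$ and $(m\ox n)\ox1$. By naturality we may take $M=N=H'$ and $m=n=1$. Thus (ii) is equivalent to
\begin{align}
\sqcap(h)&=\varphi(\sqcap'(h^{[1]}))h^{[2]},\label{eq:P3}\\
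j(P(h_1)\ox_RP(h_2))&=\Delta'(h^{[1]})\ox h^{[2]}.\label{eq:P4}
\end{align}
\end{punto}

\begin{theorem}\label{thm:wba}
There is a faithful functor $\wba\to\bgd$ sending each weak bialgebra to its associated bialgebroid. It identifies $\wba(H,H')$ with the set of those morphisms $(\varphi,F):H\to H'$ for which $\varphi\theta'=\theta\varphi$. If the base algebra of $H$ is a product of copies of $k$, then $\wba(H,H')=\bgd(H,H')$.
\end{theorem}

\begin{proof}
Fix an algebra map $\varphi$ with $\varphi\theta'=\theta\varphi$, and let $q$ be its transpose \eqref{eq:transpose}. For a right $R'$--module $M$, define $\pi:M\ox_{R'}R\to M$ by $\pi(m\ox r)=mq(r)$. By \eqref{eq:q} and the identity $re_i\ox f_i=e_i\ox f_ir$, the formulae
$$
Q=\pi P,\qquad P(h)=Q(he_i)\ox f_i
$$
give mutually inverse bijections between right $R$--linear maps $P:H\to M\ox_{R'}R$ and right $R'$--linear maps $Q:H\to M$. In particular, an equality of such maps $P$ can be tested after applying $\pi$. We use this to translate the conditions in Paragraph \ref{par:elements}.

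Condition \eqref{eq:P1} says that $Q:H\to H'$ extends $q$ and is left $R'^e$--linear. Both sides of \eqref{eq:P2} are right $R$--linear in $h'$, and applying $\pi$ turns it into \eqref{eq:wmult}. Assume these conditions from now on. They give $P(h\,t\varphi(r'))=h^{[1]}t'(r')\ox h^{[2]}$, so $Q$ is an $R'^e$--bimodule map.

Applying $\pi$ to \eqref{eq:P3} gives
\begin{equation}\label{eq:Qcap}
q\,\sqcap^R=\sqcap'^RQ.
\end{equation}
Composition with $\psi'$ yields $\epsilon=\epsilon'Q$. Conversely, if $\epsilon=\epsilon'Q$, then \eqref{eq:weak} and \eqref{eq:transpose} give
$$
\psi'\big(\sqcap'^R(Q(h))\,r'\big)=\epsilon'(Q(h)r')=\epsilon(h\varphi(r'))=\psi'\big(q(\sqcap^R(h))\,r'\big).
$$
Since $\psi'$ is non-degenerate, \eqref{eq:Qcap} follows. So \eqref{eq:P3} holds if and only if $Q$ is counital.

Let $h_1\ox h_2\in H\ox H$ now denote the comultiplication of the weak bialgebra. As $e_i\ox t(f_i)=\Delta(1)$, the left side of \eqref{eq:P4} is
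$$
Q(h_1e_i)\ox_{R'}P(h_2t(f_i))=Q(h_1)\ox_{R'}P(h_2).
$$
After applying $\pi$, condition \eqref{eq:P4} says that $Q(h_1)\ox Q(h_2)$ and $\Delta'Q(h)$ have the same image in $H'\ox_{R'}H'$. Both elements lie in $(H'\ox H')\Delta'(1)$. For the first one this follows from \eqref{eq:q}:
\begin{align*}
(Q(h_1)\ox Q(h_2))\Delta'(1)&=Q\big(h_1e_i\varphi(e'_l)\big)\ox Q\big(h_2\,t(\varphi(f'_l)f_i)\big)\\
&=Q(h_1)\ox Q(h_2).
\end{align*}
So \eqref{eq:P4} holds if and only if $Q$ is comultiplicative.

The morphisms of $\bgd$ over $\varphi$ thus correspond to the $R'^e$--bilinear coalgebra maps $Q$ which extend $q$ and satisfy \eqref{eq:wmult}. By Section \ref{sec:weak}, every morphism of $\wba$ extending $q$ is of this kind. Conversely, such a map $Q$ commutes with $\sqcap^R$ by \eqref{eq:Qcap}. It commutes with $\overline\sqcap^R$ because
$$
\psi'\big(r'\,\overline\sqcap'^R(Q(h))\big)=\epsilon'(t'(r')Q(h))=\epsilon(t\varphi(r')h)=\psi'\big(r'q(\overline\sqcap^R(h))\big).
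$$
Hence it commutes with $\sqcap^R\sqcap^L=\theta\,\overline\sqcap^R$ too, and it is a morphism of $\wba$.

The identity map $Q$ corresponds to $P(h)=h\ox1$, which is the identity morphism. The composite of morphisms given by $P$ and $P'$ is given by $h\mapsto P'(h^{[1]})\ox h^{[2]}$, and the transpose of its base map is $q'q$. It therefore corresponds to $h\mapsto\pi'P'(h^{[1]}q(h^{[2]}))=Q'Q(h)$. This proves functoriality.

For the last claim, note that a Nakayama automorphism fixes the center pointwise. A character of the semisimple algebra $R'$ is determined by its values on central idempotents, so it is invariant under $\theta'$. If $R=k^n$, it follows that $\varphi\theta'=\varphi=\theta\varphi$ for every $\varphi$.
\end{proof}

\section{Linearization and its right adjoint.}\label{sec:adjoint}

Let $\Cat$ be the category of all small categories.

\begin{punto}\textbf{The functor $\mathsf k$.}
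For a small category $A$ with object set $X$, let $R=kX$ be the algebra with a basis of orthogonal idempotents $e_x$, $x\in X$. The category algebra $kA$ is an $R^e$--ring via $r\ox r'\mapsto rr'$. Its modules are the functors $N$ from $A^{op}$ to vector spaces. The underlying $R$--bimodule of $N$ is $\bigoplus_xN(x)$, with equal left and right actions. The pointwise tensor product and the constant functor $k$ lift the monoidal structure of $\bim(R)$. Hence $kA$ is an $R$--bialgebroid.

A functor $f:A\to A'$ defines the base map $e_{x'}e_x=\delta_{x',f(x)}e_x$. For a $kA'$--module $N$ we have $N\ox_{kX'}kX=\bigoplus_xN(f(x))$. Precomposition with $f$ makes this a $kA$--module, and the conditions of Definition \ref{def:morphism} hold. We obtain a functor $\mathsf k:\Cat\to\bgd$.

If $X$ and $X'$ are finite, then $P(a)=f(a)\ox e_y$ for $a:y\to x$. So under Theorem \ref{thm:wba}, $\mathsf k(f)$ corresponds to the linear extension of $f$, and $\mathsf k$ extends the functor in \cite[Section 5]{BGL}.
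\end{punto}

\begin{punto}\textbf{The category $\mathsf g(H)$.}
Let $H$ be a bialgebroid over $R$. A \emph{character} is a non-zero multiplicative linear map $\chi:R\to k$, and $k_\chi$ is the corresponding one dimensional module. For an $H$--module $M$ put $\omega_\chi M=M\ox_Rk_\chi$, and write $\overline m=m\ox1$. We call $\chi$ a \emph{point} of $H$ if
$$
\overline{r\cdot m}=\chi(r)\overline m
$$
for all $r\in R$ and all elements $m$ of all $H$--modules. In this case $\omega_\chi$ is a strong monoidal functor to vector spaces, via $\overline{m\ox n}\leftrightarrow\overline m\ox\overline n$ and $\overline r\leftrightarrow\chi(r)$.

Let $\mathsf g(H)$ be the category whose objects are the points of $H$, and whose morphisms $\chi\to\chi'$ are the monoidal natural transformations $\omega_{\chi'}\to\omega_\chi$. These functors are cocontinuous, so a transformation is determined by its component at the generator $H$. Thus $\mathsf g(H)$ is small.
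\end{punto}

\begin{remark}\label{rem:grouplike}
For unital $R$, the morphisms of $\mathsf g(H)$ are group-like elements. Indeed, $H$ is a comonoid in the category of $H$--modules, so $\omega_\chi H$ is a $k$--coalgebra for every point $\chi$. The natural transformations $\omega_{\chi'}\to\omega_\chi$ are the maps $\overline m\mapsto mc$, where $c\in\omega_\chi H$ satisfies $s(r)c=\chi'(r)c$ for all $r$. Testing on $1\ox1\in H\ox_RH$ and on $1\in R$ shows that such a transformation is monoidal if and only if $c$ is group-like.
\end{remark}

\begin{theorem}\label{thm:adjoint}
The functor $\mathsf k:\Cat\to\bgd$ has a right adjoint with object map $H\mapsto\mathsf g(H)$, and the unit of the adjunction is invertible. So $\Cat$ is equivalent to a full coreflective subcategory of $\bgd$.
\end{theorem}

\begin{proof}
We spell out what a morphism $kA\to H$ is. A base map from $R$ to $kX$ makes each $ke_x$ a left $R$--module. So it is a family of characters $(\chi_x)_{x\in X}$, and then $FM=\bigoplus_x\omega_{\chi_x}M$.

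A natural $kA$--module structure on $FM$ with the prescribed right $kX$--action is a functorial assignment of a natural transformation $\omega_{\chi_x}\to\omega_{\chi_y}$ to each $a:y\to x$ in $A$. The left and right $kX$--actions on a $kA$--module agree. Hence the rest of condition (i) in Definition \ref{def:morphism} says that every $\chi_x$ is a point. The components of $j$ and $j_0$ at $x$ are the monoidal constraints of $\omega_{\chi_x}$. Hence (ii) says that the assigned transformations are monoidal.

This gives a bijection $\bgd(kA,H)\cong\Cat(A,\mathsf g(H))$, which is natural in $A$ by the definition of $\mathsf k$ on functors. Therefore $\mathsf g$ extends uniquely to a right adjoint of $\mathsf k$.

It remains to consider the unit $A\to\mathsf g(kA)$. The characters of $kX$ are indexed by $X$. All of them are points of $kA$, and the associated functors are the evaluations $N\mapsto N(x)$. By the Yoneda lemma, a natural map $N(x)\to N(y)$ is the action of a unique element $c=\sum\lambda_aa$ of $kA(y,x)$. Suppose that it is monoidal. Testing on $\mathrm{id}_x\ox\mathrm{id}_x$ in the tensor square of $kA(-,x)$, and on the constant functor, gives
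$$
\sum\lambda_a\,a\ox a=c\ox c,\qquad\sum\lambda_a=1.
$$
These equations force $c\in A(y,x)$. So the unit is bijective on objects and on morphisms.
\end{proof}

\begin{corollary}
The adjunction in Theorem \ref{thm:adjoint} restricts to the adjunction of \cite[Theorem 7.1]{BGL} between small categories with finitely many objects and $\wba$.
\end{corollary}

\begin{proof}
The base of a weak bialgebra $H$ has finitely many characters, so $\mathsf g(H)$ has finitely many objects. If $A$ has finitely many objects, then $\wba(kA,H)=\bgd(kA,H)$ by Theorem \ref{thm:wba}. The claim follows from the uniqueness of right adjoints.
\end{proof}

\section{Restriction to Hopf algebroids.}\label{sec:Hopf}

We now prove the Hopf versions of Theorems \ref{thm:general} and \ref{thm:adjoint}.

\begin{theorem}\label{thm:Hopf}
A bialgebroid $H$ over an arbitrary algebra $R$ is a Hopf algebroid if and only if $H^\sharp$ is a Hopf monoid in $\D(R)$.
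\end{theorem}

\begin{proof}
Put $T=H^\sharp$, with left adjoint $L$. In $\E(R)$, the fusion morphism of the monad $(-)\circ T$ is the transformation
$$
\beta_{A,B}:(AT)*(BT)\to((AT)*B)T
$$
which corresponds to the composite
\begin{align*}
ATX\ox_RBTY&\to ATTX\ox_RBTY\to((AT)*B)(TX\ox_RTY)\\
&\to((AT)*B)T(X\ox_RY).
\end{align*}
The three maps are given by the comultiplication of $T$, the universal arrow, and $T_2$.

The product $*$ preserves small colimits in each variable, by its universal property. So does precomposition with $T$. By \eqref{eq:coend}, every object of $\E(R)$ is a cokernel of a map between direct sums of functors $h(U,V)=\Hom(U,-)\ox V$. Hence all $\beta_{A,B}$ are invertible if and only if those with $A=h(U,V)$ and $B=h(U',V')$ are.

Adjointness and the Yoneda lemma give
$$
h(U,V)T\cong h(LU,V),\qquad h(U,V)*h(U',V')\cong h(U\ox_RU',V\ox_RV').
$$
So for these $A$ and $B$, the transformation $\beta_{A,B}$ has the form
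$$
h(LU\ox_RLU',V\ox_RV')\to h(L(LU\ox_RU'),V\ox_RV').
$$
It is the identity on the factor $V\ox_RV'$. To find its effect on the other factor, evaluate the above composite at $X=LU$, $Y=LU'$ and at the identity maps of these bimodules. The result is $T_2(\hat\mu\ox_R\hat\eta)$, where $\hat\mu:LU\to TLU$ and $\hat\eta:U'\to TLU'$ are the transposes of $\mu_U$ and of $\mathrm{id}_{LU'}$. Since $T_2$ is the mate of $L_2$, the transpose of this map is \eqref{eq:fusion}.

Thus $\beta_{A,B}$ is given by precomposition with the fusion morphism of $L$. If that morphism is invertible, then so is $\beta_{A,B}$. The converse follows from the Yoneda lemma on taking $V=V'=R$.
\end{proof}

\begin{proposition}\label{prop:groupoid}
Let $H$ be a Hopf algebroid over $R$ which is projective as a left $R$--module. Then $\mathsf g(H)$ is a groupoid.
\end{proposition}

\begin{proof}
Let $\chi,\chi'$ be points, with associated functors $\omega,\omega'$, and let $g:\omega'\to\omega$ be monoidal. Every module has a presentation by direct sums of copies of $H$, and $\omega,\omega'$ are cocontinuous. So it suffices to show that $g_H$ is bijective.

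Regard $L$ as the free module functor. Then $\Phi=\omega L$ is a cocontinuous comonoidal functor from $\bim(R)$ to vector spaces. For an element $x$ of a bimodule $X$, put $[x]=g_{LX}(\overline{\eta(x)})\in\Phi X$. This is natural in $X$. Since $\chi'$ is a point, $\eta$ is comonoidal and $g$ is monoidal, we have
\begin{equation}\label{eq:bracket}
[rx]=\chi'(r)[x]=[xr],\qquad\Phi_2[x\ox y]=[x]\ox[y],\qquad\Phi_0[r]=\chi'(r).
\end{equation}

For a left $R$--module $Y$ put $\Psi Y=\Phi(Y\ox R)$, and let $C=\Psi R$. Choose an idempotent $e\in R$ with $\chi'(e)=1$, and put $c_0=[e\ox e]\in C$. For each idempotent $f\in R$ consider the bimodule map
$$
d_f:Y\ox R\to(Y\ox R)\ox_R(R\ox R),\qquad y\ox r\mapsto(y\ox f)\ox(f\ox r).
$$
Define $\delta_f=\Phi_2\Phi(d_f):\Psi Y\to\Psi Y\ox C$ and
$$
KY=\{c\in\Psi Y:\ \delta_f(c)=\chi'(f)\,c\ox c_0\text{ for all idempotents }f\}.
$$
Using a local unit for $e$ and $f$, we get from \eqref{eq:bracket} that $[y\ox f]=\chi'(f)[y\ox e]$ and $[f\ox e]=\chi'(f)c_0$. Hence there is a natural map
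$$
\nu_Y:k_{\chi'}\ox_RY\to KY,\qquad1\ox y\mapsto[y\ox e].
$$

We claim that $\nu_Y$ is bijective for projective $Y$. Its source and target are additive functors preserving direct sums, so it is enough to take $Y=R$. Let $\varepsilon:C\to k$ be the image under $\Phi$ of the multiplication $R\ox R\to R$, followed by $\Phi_0$. Then $\varepsilon(c_0)=1$, so $\nu_R$ is injective. By the counitality of $\Phi$, the map $(\varepsilon\ox C)\delta_f$ is the image under $\Phi$ of $y\ox r\mapsto yf\ox r$. The bimodule $R\ox R$ is the directed union of the $Rf\ox R$, so any given $c\in C$ is fixed by this map for a suitable $f$. If $c\in KR$, it follows that $c=\chi'(f)\varepsilon(c)c_0$. Thus $KR=kc_0$, which proves the claim.

Now apply $\omega$ to the fusion isomorphism $L(H\ox_RX)\to H\ox_RLX$, for $X=R\ox R$. As $H\ox_RX\cong H\ox R$, we obtain a bijection
$$
b=(\omega(\mu)\ox C)\Phi_2:\Psi H\to\omega H\ox C,
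$$
where $\mu:LH\to H$ is the action. The naturality of $g$ and \eqref{eq:bracket} give $b[h\ox e]=g_H(\overline h)\ox c_0$. The map $d_f$ for $Y=H$ is obtained by applying $H\ox_R(-)$ to the map $d_f$ for $Y=R$. So the naturality and coassociativity of $\Phi_2$ give
$$
(b\ox C)\delta_f=(\omega H\ox\delta_f)b.
$$
Consequently $b$ restricts to a bijection from $KH$ onto $\omega H\ox KR=\omega H\ox kc_0$.

Since $H$ is projective, $\nu_H$ is bijective as well. Therefore
$$
k_{\chi'}\ox_RH\to\omega H,\qquad 1\ox h\mapsto g_H(\overline h)
$$
is a bijection. It is the composite of the surjection $k_{\chi'}\ox_RH\to\omega'H$, $1\ox h\mapsto\overline h$, with $g_H$. Hence $g_H$ is bijective.
\end{proof}

We do not know whether the projectivity assumption can be omitted. It holds over any semisimple base and over $kX$. Let $\mathsf{hgd}$ be the full subcategory of $\bgd$ formed by the Hopf algebroids which satisfy it.

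\begin{theorem}\label{thm:gpd}
A small category $A$ is a groupoid if and only if $kA$ is a Hopf algebroid. The adjunction $\mathsf k\dashv\mathsf g$ restricts to an adjunction, with invertible unit, between the category of all small groupoids and $\mathsf{hgd}$.
\end{theorem}

\begin{proof}
The free $kA$--module on a $kX$--bimodule $W$ is given by $(LW)(y)=\bigoplus_{a:y\to x}e_xWe_x$. For a free module $N$, the component at $y$ of the fusion morphism $L(N\ox_{kX}W)\to N\ox_{kX}LW$ is the direct sum, over all $a:y\to x$, of the maps
$$
N(a)\ox\mathrm{id}:N(x)\ox e_xWe_x\to N(y)\ox e_xWe_x.
$$
If $A$ is a groupoid, these maps are bijective. Conversely, suppose that they are bijective for $N=kA$ and $W=kX$. Then precomposition with any $a:y\to x$ is a bijection $A(x,z)\to A(y,z)$ for all $z$, so $a$ is invertible. The second assertion follows from the first, Theorem \ref{thm:adjoint} and Proposition \ref{prop:groupoid}.
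\end{proof}

All weak Hopf algebras belong to $\mathsf{hgd}$, so Theorem \ref{thm:gpd} extends \cite[Theorem 8.4]{BGL}. The following example shows that infinite object sets arise even from unital bialgebroids.

\begin{example}
Let a group $G$ act on a commutative unital algebra $R$. The skew group algebra $H=\bigoplus_{\gamma\in G}\gamma R$ is a bialgebroid with $s=t$, $\Delta(\gamma r)=\gamma\ox_R\gamma r$ and $\sqcap(\gamma r)=r$. It is free over $R$, and its Galois map $\gamma'\ox\gamma r\mapsto\gamma'\gamma\ox\gamma r$ is bijective. So $H$ lies in $\mathsf{hgd}$.

Since $s=t$, every character $\chi$ of $R$ is a point. The coalgebra $\omega_\chi H$ is the group coalgebra $kG$, and $s(r)\overline\gamma=\chi(\gamma^{-1}r\gamma)\overline\gamma$. By Remark \ref{rem:grouplike}, $\mathsf g(H)$ is the action groupoid of $G$ on the characters of $R$. For instance, if $\mathbb Z$ acts on $k[x]$ by translations and $k$ has characteristic zero, then $\mathsf g(H)$ is the relation of congruence modulo $\mathbb Z$ on the infinite set $k$.
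\end{example}

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{AM} M. Aguiar and S. Mahajan, \emph{Monoidal functors, species and Hopf algebras}, CRM Monograph Ser. 29, Amer. Math. Soc., 2010.

\bibitem{Boh} G. B\"ohm, \emph{Hopf algebroids}, in: Handbook of Algebra, Vol. 6, Elsevier, 2009; arXiv:0805.3806.

\bibitem{BCZ} G. B\"ohm, Y. Chen and L. Zhang, \emph{On Hopf monoids in duoidal categories}, J. Algebra 394 (2013); arXiv:1212.1018.

\bibitem{BGL} G. B\"ohm, J. G\'omez-Torrecillas and E. L\'opez-Centella, \emph{On the category of weak bialgebras}, J. Algebra 399 (2014); arXiv:1306.1459.

\bibitem{BL} G. B\"ohm and S. Lack, \emph{Hopf comonads on naturally Frobenius map-monoidales}, J. Pure Appl. Algebra 220 (2016); arXiv:1411.5788.

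\bibitem{BLV} A. Brugui\`eres, S. Lack and A. Virelizier, \emph{Hopf monads on monoidal categories}, Adv. Math. 227 (2011).

\bibitem{Chi} D. Chikhladze, \emph{A category of quantum categories}, Theory Appl. Categ. 25 (2011); arXiv:0910.0512.

\bibitem{Day} B. Day, \emph{On closed categories of functors}, in: Reports of the Midwest Category Seminar IV, Lecture Notes in Math. 137, Springer, 1970.

\bibitem{GLF} R. Garner and I. L\'opez Franco, \emph{Commutativity}, J. Pure Appl. Algebra 220 (2016).

\bibitem{HS} X. Han and P. Schauenburg, \emph{Cleft extensions for Hopf algebroids without antipodes}, arXiv:2608.14064.

\bibitem{Her} C. Hermida, \emph{Representable multicategories}, Adv. Math. 151 (2000).

\bibitem{HM} P. J. Higgins and K. C. H. Mackenzie, \emph{Duality for base-changing morphisms of vector bundles, modules, Lie algebroids and Poisson structures}, Math. Proc. Cambridge Philos. Soc. 114 (1993).

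\bibitem{Lei} T. Leinster, \emph{Higher operads, higher categories}, London Math. Soc. Lecture Note Ser. 298, Cambridge Univ. Press, 2004.

\bibitem{Moe} I. Moerdijk, \emph{Monads on tensor categories}, J. Pure Appl. Algebra 168 (2002).

\bibitem{Mrc} J. Mr\v{c}un, \emph{On spectral representation of coalgebras and Hopf algebroids}, arXiv:math/0208199.

\bibitem{Sch98} P. Schauenburg, \emph{Bialgebras over noncommutative rings and a structure theorem for Hopf bimodules}, Appl. Categ. Structures 6 (1998).

\bibitem{Sch00} P. Schauenburg, \emph{Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras)}, Contemp. Math. 267, Amer. Math. Soc., 2000.

\bibitem{Sch03} P. Schauenburg, \emph{Weak Hopf algebras and quantum groupoids}, Banach Center Publ. 61 (2003).

\bibitem{Str} R. Street, \emph{Monoidal categories in, and linking, geometry and algebra}, Bull. Belg. Math. Soc. Simon Stevin 19 (2012).

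\bibitem{Swe} M. E. Sweedler, \emph{Groups of simple algebras}, Publ. Math. IH\'ES 44 (1974), 79--189.

\bibitem{Szl} K. Szlach\'anyi, \emph{The monoidal Eilenberg--Moore construction and bialgebroids}, J. Pure Appl. Algebra 182 (2003); arXiv:math/0208198.

\bibitem{Tak} M. Takeuchi, \emph{Groups of algebras over $A\otimes\overline A$}, J. Math. Soc. Japan 29 (1977).

\end{thebibliography}

\end{document}
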